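# Square roots of elliptic systems with complex coefficients in $L^p$ on irregular domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subseteq\mathbb R^d$ be an arbitrary open set and let $\mathscr L=-\operatorname{div}(A\nabla)+V$ be an elliptic system with complex $L^\infty$ coefficients, a nonnegative potential and mixed boundary conditions. We prove that Kato's square root estimate, if it holds in $L^2$, holds in $L^p$ for every $p$ interior to the interval on which the resolvent and its first order derivatives satisfy the natural $L^p$ bounds. For the two Riesz transforms this range is optimal up to endpoints. For a scalar $p$-elliptic operator and $p>2$, the only condition is the gradient estimate for the semigroup. The result follows from a bilinear embedding which pairs a function with a vector field. We use no boundary regularity, Sobolev or Poincaré inequality, kernel bound or maximum principle for $\mathscr L$, and the constants do not depend on $d$.

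## 1. Introduction

Fix an open set $\emptyset\ne\Omega\subseteq\mathbb R^d$ and an integer $m\ge1$. Let $A$ be a measurable function on $\Omega$ whose values are complex $dm\times dm$ matrices. Assume that for some $\lambda_0,\Lambda_0>0$ and almost every $x$,
$$\operatorname{Re}\langle A(x)\xi,\xi\rangle\ge\lambda_0|\xi|^2,\qquad |A(x)\xi|\le\Lambda_0|\xi|,\qquad \xi\in\mathbb C^{dm}.$$
Let $0\le V\in L^1_{\rm loc}(\Omega)$. For $u:\Omega\to\mathbb C^m$ write
$$Du=(\nabla u,V^{1/2}u),\qquad \mathbf A=A\oplus I,\qquad \mathfrak a(u,v)=\int_\Omega\langle\mathbf ADu,Dv\rangle .$$

When $m=1$ and $A$ is $p$-elliptic, the bilinear embeddings of Carbonaro and Dragičević [11, 12] and Poggio [22] give the associated operator a bounded holomorphic functional calculus on $L^p$, whatever $\Omega$ is. They do not compare its square root with $D$ in $L^p$. For complex coefficients, the known comparisons rely on the geometry of $\Omega$. We show that no geometry is needed to pass from $L^2$ to $L^p$.

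### 1.1. Mixed boundary conditions

Let $\mathscr V$ be either $H^1(\Omega)$ or the $H^1(\Omega)$-closure of the restrictions of functions in $C_c^\infty(\mathbb R^d\setminus\Gamma)$, where $\Gamma\subseteq\partial\Omega$ is closed. Put
$$\mathscr D_0=\{u\in\mathscr V:V^{1/2}u\in L^2\},\qquad \mathscr D=\mathscr D_0^m .$$
The form $\mathfrak a$ on $\mathscr D$ is closed and sectorial. Let $\mathscr L$ be the associated operator and $T_t=e^{-t\mathscr L}$. We write $H$ for the operator with $A=I$.

### 1.2. The square root property in $L^2$

We say that **(K)** holds if $\mathscr L^{1/2}$ and $\mathscr L^{*1/2}$ have domain $\mathscr D$ and
$$\|\mathscr L^{1/2}u\|_2\sim\|Du\|_2\sim\|\mathscr L^{*1/2}u\|_2,\qquad u\in\mathscr D .$$
This is automatic when $A$ is Hermitian. For general $A$ it is Kato's problem; see [4, 6]. The inhomogeneous version is obtained by replacing $V$ with $V+1$.

Under (K), the *Riesz transform* $\mathcal R=D\mathscr L^{-1/2}$ is the bounded operator on $L^2$ which maps $\mathscr L^{1/2}u$ to $Du$ and vanishes on $\ker\mathscr L=\ker\mathscr L^*=\ker D$. We write $\mathcal R_*$ for the Riesz transform of $\mathscr L^*$.

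### 1.3. Notation

Throughout, $q=p/(p-1)$. An operator on $L^2$ is bounded on $L^p$ if it satisfies an $L^p$ bound on $L^2\cap L^p$. For a sequence $\phi=(\phi_j)$ of functions, $|\phi|=(\sum_j|\phi_j|^2)^{1/2}$ and $\|\phi\|_p=\||\phi|\|_p$. A *dyadic family* is a finite set of distinct positive numbers $r_j$ whose ratios are integer powers of $2$. The relation $X\lesssim Y$ means $X\le CY$, with $C$ depending on the parameters listed in Theorem 1.

### 1.4. The interval $\mathcal N(\mathscr L)$

For $r>0$ define
$$R_r=(1+r^2\mathscr L)^{-1},\qquad S_r=rDR_r,\qquad U_r=rR_rD^* .$$
Here $y=U_rX$ is the element of $\mathscr D$ with $\langle y,g\rangle+r^2\mathfrak a(y,g)=r\langle X,Dg\rangle$ for all $g\in\mathscr D$. Let $\mathcal N(\mathscr L)$ be the set of $p\in(1,\infty)$ for which
$$G_p:=\sup_{r>0}\big(\|R_r\|_{p\to p}+\|S_r\|_{p\to p}+\|U_r\|_{p\to p}\big)<\infty .$$
This is an interval containing $2$. Moreover, $p\in\mathcal N(\mathscr L)$ if and only if $q\in\mathcal N(\mathscr L^*)$.

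### 1.5. Square roots on $L^p$

**Theorem 1.** *Assume (K). Let $p_0\in\mathcal N(\mathscr L)$ and let $p$ lie strictly between $2$ and $p_0$. Then:*

1. *$\mathcal R$ is bounded on $L^p$ and $\mathcal R_*$ is bounded on $L^q$;*
2. *$\|\mathscr L^{1/2}u\|_p\sim\|Du\|_p$ for all $u\in\mathscr D$;*
3. *if $u\in\mathscr D$, $X\in L^2$ and $\mathfrak a(u,g)=\langle X,Dg\rangle$ for all $g\in\mathscr D$, then $\|Du\|_p\lesssim\|X\|_p$.*

*The constants depend only on $p,p_0,m,\lambda_0,\Lambda_0,G_{p_0}$ and the constants in (K).*

*Conversely, if assertion 1 holds for some $p\in(1,\infty)$ and $\sup_r\|R_r\|_{p\to p}<\infty$, then $p\in\mathcal N(\mathscr L)$.*

Both $p_0>2$ and $p_0<2$ are allowed. For scalar equations, recall from [10] that $A$ is *$p$-elliptic* if $\operatorname{Re}\langle A\xi,\xi+|1-2/p|\bar\xi\rangle\ge c|\xi|^2$ almost everywhere, for some $c>0$.

**Corollary 2.** *Let $m=1$ and assume (K). Let $2<p_1\le\infty$ and suppose that $A$ is $p$-elliptic for all $p\in(2,p_1)$. The following are equivalent:*

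- *(a) $\sup_{t>0}\|\sqrt t\,DT_t\|_{p\to p}<\infty$ for all $p\in(2,p_1)$;*
- *(b) $\mathcal R$ is bounded on $L^p$ for all $p\in(2,p_1)$;*
- *(c) $\|\mathscr L^{1/2}u\|_p\sim\|Du\|_p$ on $\mathscr D$ for all $p\in(2,p_1)$.*

Near $p=2$, one estimate for $H$ settles the question for every system.

**Corollary 3.** *Suppose that $\sup_{t>0}\|\sqrt t\,De^{-tH}\|_{p_0\to p_0}<\infty$ for some $p_0>2$. Then $2$ is interior to $\mathcal N(\mathscr L)$ for every $A$. Hence Theorem 1 applies for all $p$ near $2$ whenever $\mathscr L$ satisfies (K).*

### 1.6. Bilinear embedding with a vector field

Let $\psi(z)=z(1+z)^{-2}$. Theorem 1 is a consequence of the following embedding.

**Theorem 4.** *Assume (K), and let $p_0,p$ be as in Theorem 1. Then, for all $f\in L^2\cap L^p$ and $X\in L^2\cap L^q$,*
$$\int_0^\infty\!\!\int_\Omega|\psi(r^2\mathscr L)f|\,|S_r^*X|\,dx\,\frac{dr}{r}\lesssim\|f\|_p\|X\|_q .$$

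### 1.7. Comparison with earlier results

The closest earlier results are the following.

- For complex coefficients on $\mathbb R^d$, the $L^p$ theory of square roots is due to Auscher [1].
- On domains, see Shen [23] and Auscher, Badr, Haller-Dintelmann and Rehberg [2] for real coefficients, and Egert [17] and Bechtel [5] for complex systems. In [5] the set is locally uniform near the Neumann part and the Dirichlet part is Ahlfors regular.
- On manifolds with volume doubling and a Poincaré inequality, gradient estimates imply Riesz transform bounds, by Auscher, Coulhon, Duong and Hofmann [3]. The question without these assumptions is raised in [16].
- R. Chen, Jiang, B. Li and H.-Q. Li [14] proved the weak type $(1,1)$ of the Riesz transform on arbitrary complete manifolds; see also [21].
- P. Chen, Duong, Li and Yan [13] obtained bounds for $p>2$ on arbitrary complete manifolds from a gradient estimate for the heat semigroup.

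The geometry-free results [13, 14] concern an operator with a sub-Markovian semigroup. The novelty of Theorem 1 is that it covers complex, non-self-adjoint systems, which have neither positivity nor $L^1$ or $L^\infty$ bounds. We make no claim at the endpoints of $\mathcal N(\mathscr L)$, and we do not treat the first order terms of [22].

Our proof replaces balls with level sets of the functions under study. It borrows Widman's hole-filling [26], good-$\lambda$ inequalities for martingales [8], a splitting of scales in the spirit of Christ and Kiselev [15], and an inequality for partial sums from Billingsley [7, §12]. Proposition 10 follows the comparison method of Kalton, Kunstmann and Weis [19], and Corollary 3 uses Meyers' perturbation argument [20].

### 1.8. Organization of the paper

- Section 2 collects elementary facts.
- Section 3 proves a localisation principle for rough cut-off functions.
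- Section 4 derives vector-valued estimates.
- Sections 5 and 6 prove a self-improving distributional estimate.
- Section 7 proves Theorem 4.
- Section 8 proves Theorem 1 and its corollaries.

In Sections 2–7 we assume (K) and fix $p_0,p$ as in Theorem 1.

## 2. Preliminaries

### 2.1. Cut-off functions

Let $F:\mathbb R^k\to\mathbb R$ be Lipschitz with $F(0)=0$, and let $u_1,\dots,u_k\in\mathscr D_0$ be real. Then $F(u)\in\mathscr D_0$ and $|DF(u)|\le\operatorname{Lip}(F)|Du|$. Membership in $\mathscr V$ follows by approximating $u$ and passing to a weak limit. Also, $Du=Dv$ almost everywhere on $\{u=v\}$.

A *cut-off* is a function $\chi:\Omega\to[0,1]$ which differs from an element of $\mathscr D_0$ by a constant. Cut-offs multiply bounded elements of $\mathscr D$ into $\mathscr D$. Put
$$\theta(t)=\min\{\max\{t,0\},1\},\qquad \eta(t)=\theta(2-t),\qquad \chi^{(i)}=\theta(3\chi-i)\quad(i=0,1,2).$$
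Each $\chi^{(i)}$ equals $1$ where $\chi=1$ and vanishes where $\chi=0$. Moreover, $\chi^{(i)}=1$ on $\{\chi^{(i+1)}>0\}$.

### 2.2. Estimates in $L^2$

For $s>0$ write $|z|_{(s)}^2=s^{-2}|z|^2+|Dz|^2$ and $\|z\|_{(s)}=\||z|_{(s)}\|_2$. Ellipticity gives
$$\|sR_s\phi\|_{(s)}\lesssim\|\phi\|_2,\qquad\|sU_sX\|_{(s)}\lesssim\|X\|_2,\qquad v-R_sv=sU_s\mathbf ADv\quad(v\in\mathscr D).\tag{2.1}$$
Since $R_s-R_{2s}=3s^2\mathscr LR_sR_{2s}$, for $v\in\mathscr D$ and $\ell\in\mathbb N$ we have
$$DR_{2^{-\ell}r}v=S_r(v/r)+\frac32\sum_{i=1}^{\ell}S_{2^{-i}r}\,U_{2^{1-i}r}\mathbf ADv.\tag{2.2}$$
For every dyadic family,
$$\Big\|\sum_jS_{r_j}\phi_j\Big\|_2\lesssim\|\phi\|_2.\tag{2.3}$$
Indeed, by (K) the left side is comparable to $\|\sum_jr_j\mathscr L^{1/2}R_{r_j}\phi_j\|_2$. The sum $\sum_j|r_j\sqrt z/(1+r_j^2z)|$ is bounded for $\operatorname{Re}z>0$. Thus (2.3) follows by duality and averaging over signs from von Neumann's inequality for maximal accretive operators [18, §7.1].

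### 2.3. The operator $H$

The operator $H$ acts componentwise and generates a symmetric sub-Markovian semigroup. Write $R^H_s=(1+s^2H)^{-1}$. For $1<u<\infty$, arbitrary $s_j>0$ and dyadic $(r_j)$,
$$\|(R^H_{s_j}\phi_j)_j\|_u\lesssim_u\|\phi\|_u,\qquad\|(\psi(r_j^2H)f)_j\|_u\lesssim_u\|f\|_u.\tag{2.4}$$
The first inequality follows from the maximal ergodic theorem, Jensen's inequality and duality [24]. The second follows from the bounded holomorphic calculus [9] and Khinchin's inequality.

### 2.4. Atoms and interpolation

We use the Stein–Weiss theorem [25] in the following form. Let $T$ be linear and bounded on $L^2$, and let $u_0\neq u_1$ belong to $(1,\infty)$. Suppose that $|\{|T\phi|>t\}|\le(M_i/t)^{u_i}|E|$ for $i=0,1$ whenever $|\phi|=1_E$. Then
$$\|T\phi\|_u\lesssim M_0^{1-\vartheta}M_1^{\vartheta}\|\phi\|_u,\qquad\frac1u=\frac{1-\vartheta}{u_0}+\frac\vartheta{u_1},\quad0<\vartheta<1.\tag{2.5}$$
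For vector-valued $\phi$, apply the scalar theorem with the direction of $\phi$ frozen.

An *atom* is a finite sequence $\phi$ with $|\phi|\le1$ and $|\{\phi\ne0\}|\le1$. Multiplying the measure by a constant affects none of our hypotheses or arguments. It therefore suffices to check the assumption of (2.5) on atoms.

## 3. Localisation

Let $\chi$ be a cut-off and $f=f_1+f_2$, with $f_1\in L^1$ and $f_2\in L^2$. We say that an equation such as
$$s^{-2}z+\mathscr Lz=f\quad\text{on }\{\chi>0\}\tag{3.1}$$
holds for $z\in\mathscr D$ if it holds weakly against all bounded $g\in\mathscr D$ which vanish on $\{\chi=0\}$. We shall often use the following consequence of (2.1):
$$\mathscr Lv=f\text{ on }\{\chi>0\}\ \Longrightarrow\ z=v-R_sv\text{ solves (3.1) and }\|z\|_{(s)}\lesssim\|Dv\|_2.\tag{3.2}$$

**Lemma 5.** *There is $\varepsilon\in(0,1]$, depending only on $\lambda_0,\Lambda_0$, such that (3.1) implies, for $0<\sigma\le\sigma'$,*
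$$\int_{\{|z|\le\sigma\}}\chi^2|z|_{(s)}^2\lesssim\Big(\frac\sigma{\sigma'}\Big)^{\varepsilon}\|z\|_{(s)}^2+\sigma'^2\|\nabla\chi\|_2^2+\sigma'\|f_1\|_1+s^2\|f_2\|_2^2 .$$

*Proof.* Let $\mathcal E(\tau)$ be the left side with $\tau$ in place of $\sigma$, and let $Z$ be the sum of the last three terms on the right. For $\tau\le\sigma'$ put $\zeta=\chi\,\eta(|z|/\tau)$ and test (3.1) with $\zeta^2z$. Ellipticity and Young's inequality give
$$\int\zeta^2|z|_{(s)}^2\lesssim\int|z|^2|\nabla\zeta|^2+\tau\|f_1\|_1+s^2\|f_2\|_2^2 .$$
Also $|z||\nabla\zeta|\le2\tau|\nabla\chi|+2\chi|\nabla z|1_{\{\tau<|z|\le2\tau\}}$. Hence $\mathcal E(\tau)\le C(\mathcal E(2\tau)-\mathcal E(\tau)+Z)$, that is,
$$\mathcal E(\tau)\le\tfrac{C}{C+1}\big(\mathcal E(2\tau)+Z\big).$$
Iterate from $\tau=\sigma$ up to $\sigma'$. ∎

**Corollary 6.** *Suppose that $\phi\in L^2$ and $|\phi|\ge\mu>0$ on $\{\phi\neq0\}$. Then, for all $s,\sigma>0$,*
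$$\int_{\{|R_s\phi|\le\sigma\}}\big(|R_s\phi|^2+|S_s\phi|^2\big)\lesssim(\sigma/\mu)^{\varepsilon/2}\|\phi\|_2^2 .$$

*Proof.* We may assume $\sigma\le\mu$. Apply Lemma 5 to $z=sR_s\phi$, with $\chi=1$, $f_1=\phi/s$ and the levels $s\sigma$ and $s\sqrt{\sigma\mu}$. Use $\|\phi\|_1\le\|\phi\|_2^2/\mu$. ∎

Off-diagonal errors that are square summable over the scales need not be summable. The next proposition replaces them, off a small set, by functions that are almost orthogonal. Fix an integer $a\ge4+4/\varepsilon$.

**Proposition 7.** *Let $z$ solve (3.1), let $0<\delta\le1$, and put*
$$e^2=\|z\|_{(s)}^2+\delta^{-a}\big(s^2\|\nabla\chi\|_2^2+s\|f_1\|_1+s^2\|f_2\|_2^2\big).$$
*There are $\tilde z\in\mathscr D$ and a set $B$ such that*
$$\tilde z=z\ \text{ on }\{\chi=1\}\setminus B,\qquad|B|+\|\tilde z\|_{(s)}^2\lesssim\delta e^2 .$$
*If $z_j$ are such solutions, with the same $\delta$ and with scales $s_j$ forming a dyadic family, then also*
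$$\Big\|\sum_jD\tilde z_j\Big\|_2^2\lesssim\delta\sum_je_j^2 .$$

*Proof.* We may assume that $\delta$ is a sufficiently small power of $2$. Put $\sigma=s/\delta$ and
$$v=\chi^{(1)}\eta(|z|/2\sigma)z,\qquad\chi'=\chi^{(2)}\eta(|z|/\sigma),\qquad B_0=\{|z|>\sigma\}.$$
Apply Lemma 5 with the cut-off $\chi^{(0)}$ and the levels $4\sigma$ and $4\sigma\delta^{-2/\varepsilon}$. This gives
$$\|v\|_{(s)}^2\lesssim\int_{\{|z|\le4\sigma,\ \chi^{(0)}=1\}}|z|_{(s)}^2+\sigma^2\|\nabla\chi\|_2^2\lesssim\delta^2e^2 .$$
Moreover, $|B_0|\le\delta^2e^2$ and $s\|\nabla\chi'\|_2\lesssim e$, and $\chi'=1$ on $\{\chi=1\}\setminus B_0$.

On $\{\chi'>0\}$ we have $v=z$, so there $\mathscr Lv=f_1+f_2'$, where $f_2'=f_2-s^{-2}z$ and $s\|f_2'\|_2\lesssim e$. Put $s'=\delta^as$ and $z'=v-R_{s'}v$. By (3.2), $z'$ solves (3.1) with the data $s',\chi',f_1,f_2'$. The corresponding number $e'$ satisfies
$$e'^2\lesssim\delta^2e^2+\delta^{-a}\,\delta^{2a}e^2\lesssim\delta^2e^2 .$$
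Thus $e'\le e/2$ for small $\delta$. On $\{\chi=1\}\setminus B_0$ we have $z=R_{s'}v+z'$.

Repeat the construction with $z'$, and so on. We obtain functions $v_n$ and sets $B_n$, for $n\ge0$, with
$$\|v_n\|_{(\delta^{an}s)}\lesssim2^{-n}\delta e,\qquad|B_n|\le4^{-n}\delta^2e^2 .$$
The remainders tend to $0$ in $L^2$. Therefore
$$\tilde z=\sum_{n\ge0}R_{\delta^{a(n+1)}s}v_n,\qquad B=\bigcup_nB_n$$
have the required properties, by (2.1).

For the last assertion, expand the $n$-th term of $D\tilde z$ by (2.2). It is a sum of $O(\log(1/\delta))$ terms $S_{2^{-i}\delta^{an}s}\gamma_{n,i}$, with $\|\gamma_{n,i}\|_2\lesssim2^{-n}\delta e$. For fixed $n$ and $i$, sum over $j$ using (2.3). This gives $\|\sum_jD\tilde z_j\|_2\lesssim\delta\log(1/\delta)(\sum_je_j^2)^{1/2}$. ∎

**Corollary 8.** *Let $0<\delta\le1$.*

*(i) Let $(r_j)$ be dyadic and $\|\gamma\|_2\le1$. Let $\Theta_j$ be cut-offs with $\Theta_j\gamma_j=0$ and $\sum_jr_j^2\|\nabla\Theta_j\|_2^2\lesssim\delta^a$. Put $\mathcal T=\bigcap_j\{\Theta_j=1\}$. Then there is a set $B$ such that*
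$$|B|+\int_{\mathcal T\setminus B}\Big|\sum_jS_{r_j}\gamma_j\Big|^2\lesssim\delta .$$

*(ii) Let $p_0>2$. There is $a_1\ge1$ such that, for $P\in\{R_s,S_s,U_s\}$ and every cut-off $\chi$,*
$$\int_{\{\chi=1\}}|P\phi|^2\lesssim\int_{\{\chi>0\}}|\phi|^2+\delta\big(\|\phi\|_2^2+\|\phi\|_{p_0}^{p_0}\big)+\delta^{-a_1}s^2\|\nabla\chi\|_2^2.\tag{3.3}$$

*Proof.* For (i), apply Proposition 7 to $z_j=r_jR_{r_j}\gamma_j$, with $f=0$.

For (ii), we may assume $\chi\phi=0$, because $P$ is bounded on $L^2$. Take $z=sR_s\phi$ or $z=sU_s\phi$, so that $P\phi$ is $z/s$ or $Dz$. Then $z$ solves (3.1) with $f=0$. Proposition 7 bounds the integral over $\{\chi=1\}\setminus B$ by $C\delta e^2$, while
$$\int_B|P\phi|^2\le\delta^{-2/p_0}|B|+\delta^{1-2/p_0}\|P\phi\|_{p_0}^{p_0}\lesssim\delta^{1-2/p_0}\big(e^2+\|\phi\|_{p_0}^{p_0}\big).$$
Now rename $\delta^{1-2/p_0}$ as $\delta$. ∎

## 4. Vector-valued estimates

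**Lemma 9.** *Let $p_0>2$ and $K\ge1$, and let $(r_j)$ be dyadic. Suppose that either $P_j=R_{r_j}$ for all $j$, or $P_j=U_{s_j}m_jS_{r_j}$ for all $j$. Here $r_j/K\le s_j\le r_j$, and the $m_j$ are measurable matrix functions of norm at most $1$.*

*(i) There is $a_2$ with the following property. If $Q\ge2$, $\tau\ge1$, $r_j=r_0L^j$ with $L\ge(KQ)^{a_2}$, and $\phi$ is an atom, then*
$$\Big|\Big\{\sum_j\min(|P_j\phi_j|,\tau)^2>C\tau^2\log Q\Big\}\Big|\lesssim Q^{-p_0}.$$

*(ii) For $2<u<p_0$ we have $\|(P_j\phi_j)_j\|_u\lesssim_u\log^2(2K)\,\|\phi\|_u$.*

*Proof.* (i) Each $P_j$ satisfies (3.3) with $s=r_j$. In the second case, apply (3.3) twice, with the cut-offs $\chi^{(2)}$ and $\chi^{(1)}$.

Put $y_j=P_j\phi_j$, so that $r_j\|\nabla y_j\|_2\lesssim K\|\phi_j\|_2$. Define
$$c_j=\sum_{i\ge j}\min(|y_i|/\tau,1)^2,\qquad c=\max_jc_j .$$
Summing a geometric series gives $\sum_jr_j^2\|\nabla c_{j+1}\|_2^2\lesssim K^2L^{-2}$.

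For $h\ge0$ let $\chi_j=\theta(c_{j+1}-h)$, which vanishes outside $\{c>h\}$. The increments $c_j-c_{j+1}$ are at most $1$. Hence (3.3), with $\delta=Q^{-p_0}$ and $a_2$ large, gives
$$\int(c-h-2)_+\le\sum_j\int_{\{\chi_j=1\}}|y_j|^2\le C_1\big(|\{c>h\}|+Q^{-p_0}\big).$$
Therefore $|\{c>h+2+2C_1\}|\le\frac12|\{c>h\}|+Q^{-p_0}$. Since $|\{c>1\}|\lesssim1$, iterating $O(\log Q)$ times proves (i).

(ii) In the setting of (i) take $\tau=Q$, and note that $|\{\sup_j|y_j|>Q\}|\lesssim Q^{-p_0}$. This gives $|\{|y|>CQ\log Q\}|\lesssim Q^{-p_0}$.

A general dyadic family splits into $O(\log(2K)\log Q)$ families as in (i). So for every atom and every $u_1\in(2,p_0)$,
$$|\{|y|>t\}|\lesssim_{u_1}\big(\log^2(2K)/t\big)^{u_1}.$$
For $t\lesssim\log(2K)$ this follows instead from the $L^2$ bound. Now apply (2.5). ∎

**Proposition 10.** *For every dyadic family, $\|(\psi(r_j^2\mathscr L)f)_j\|_p\lesssim\|f\|_p$.*

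*Proof.* Choose $u$ strictly between $p$ and $p_0$. The map $\phi\mapsto(R_{r_j}\phi_j)_j$ is bounded on $L^u(\ell^2)$. This is Lemma 9 if $p_0>2$, and it follows by duality from Lemma 9 for $\mathscr L^*$ if $p_0<2$.

Since $\psi(r^2\mathscr L)=R_r-R_r^2$, (2.4) shows that the maps
$$\Pi_\tau\phi=\big(\psi(r_j^2\mathscr L)\psi(\tau^2r_j^2H)\phi_j\big)_j,\qquad\tau>0,$$
are uniformly bounded on $L^u(\ell^2)$. On $L^2(\ell^2)$ their norm is $O(\min(\tau,1/\tau))$. For $\tau\ge1$ this follows from $\|v-R_rv\|_2\lesssim r\|Dv\|_2$. For $\tau\le1$, take adjoints and exchange the roles of the two operators. By interpolation, the norm of $\Pi_\tau$ on $L^p(\ell^2)$ is integrable against $d\tau/\tau$.

Finally, $\ker H=\ker\mathscr L$, so the spectral theorem for $H$ gives
$$(\psi(r_j^2\mathscr L)f)_j=C\int_0^\infty\Pi_\tau\big[(\psi(\tau^2r_j^2H)f)_j\big]\,\frac{d\tau}\tau .$$
We conclude by (2.4). ∎

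**Lemma 11.** *If $2<u<p_0$ and $(r_j)$ is dyadic, then $\|V^{1/2}\sum_jr_jR_{r_j}\phi_j\|_u\lesssim_u\|\phi\|_u$.*

*Proof.* Let $O_t=\{1/t\le V^{1/2}<2/t\}$. We claim that, for some $\vartheta>0$,
$$\|1_{O_t}rV^{1/2}R_r\|_{u\to u}\lesssim\min(r/t,t/r)^\vartheta .$$
This is clear for $r\le t$. For $r>t$, let $|\phi|=1_E$ and $\sigma=(t/r)^{1/2}$. On $O_t\cap\{|R_r\phi|>\sigma\}$ we have $|S_r\phi|\ge1/\sigma$. Corollary 6 and the $L^{p_0}$ bound for $S_r$ give
$$\int_{O_t}|S_r\phi|^2\lesssim(\sigma^{\varepsilon/2}+\sigma^{p_0-2})|E| .$$
The claim follows from (2.5).

The sets $O_{2^k}$ are disjoint. By Young's inequality for sequences, the norm in the statement is therefore at most $C(\sum_j\|\phi_j\|_u^u)^{1/u}\le C\|\phi\|_u$. ∎

## 5. A self-improving distributional estimate

Fix $N\in\mathbb N$. Let $\mathcal M\ge1$ be the least constant such that
$$\Big\|\sum_jS_{r_j}\phi_j\Big\|_p\le\mathcal M\|\phi\|_p\tag{5.1}$$
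for all dyadic families with at most $N$ elements. It is finite, since $\mathcal M\lesssim N$. We aim to bound it independently of $N$. No implicit constant below depends on $N$ or $\mathcal M$.

**Proposition 12.** *There are $\alpha,a_3,Q_0>0$ with the following property. Let $Q\ge Q_0$, let $L\ge Q^{a_3}$ be a power of $2$, and let $r_j=r_0L^j$ for $j\in\mathbb Z$. Let $\phi$ be an atom with at most $N$ nonzero entries. Put $\lambda=Q$ if $p>2$ and $\lambda=1/Q$ if $p<2$. Then $Y=\sum_jS_{r_j}\phi_j$ satisfies*
$$|\{|Y|>C\lambda\}|\lesssim\mathcal M^p\lambda^{-p}Q^{-\alpha}.\tag{5.2}$$

Call a function $Y$ *small* if it satisfies (5.2) for some $C,\alpha>0$. A sum of a bounded number of small functions is small. Each of the following conditions implies that $Y$ is small:

- $\|Y\|_p\lesssim\mathcal MQ^{-\alpha}$;
- $|B|+\int_{\Omega\setminus B}|Y|^2\lesssim Q^{-p-2}$ for some set $B$;
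- $p>2$, and $\|Y\|_u\lesssim1$ for some fixed $u>p$;
- $p<2$, and $|\{Y\ne0\}|\lesssim Q$.

We use the parameters
$$\nu=Q^{-\kappa},\qquad\sigma=\nu^{a_4},\qquad K_2=K_1^5,\qquad K_3=K_2^{a+2},\qquad\ell=\log_2K_3\sim\log Q,$$
where $K_1$ is the least power of $2$ above $Q^{p+2}$. The constant $a_4>1$ is fixed in Step 1. Then $\kappa>0$ is taken sufficiently small, and in particular $\sigma\ge Q^{-1/2}$. The exponent $a_3$ is so large that $L$ exceeds every fixed power of $K_3$ that we need. We abbreviate $R_j=R_{r_j}$ and $S_j=S_{r_j}$.

### 5.1. Step 1: the large entries

Let $\phi_j^\sharp=\phi_j1_{\{|\phi_j|>\nu\}}$. We show that $\sum_jS_j\phi_j^\sharp$ is small. Put
$$y_j=R_j\phi_j^\sharp,\qquad E_j=\{|y_j|>\sigma\},\qquad b_j=\eta(|y_j|/2\sigma)y_j,\qquad s_j=r_j/K_3 .$$
Let $\chi_j=\eta(|y_j|/\sigma)$. On $\{\chi_j>0\}$ we have $b_j=y_j$, so there $\mathscr L(r_jb_j)=(\phi^\sharp_j-y_j)/r_j$.

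Apply (3.2) and Proposition 7 to $z_j=r_j(b_j-R_{s_j}b_j)$, with $\delta=1/K_2$. We have $\|z_j\|_{(s_j)}\lesssim\|\phi_j\|_2$ and
$$s_j\|\nabla\chi_j\|_2+s_j\|f_2\|_2\lesssim\|\phi_j\|_2/(\sigma K_3),$$
so $e_j\lesssim\|\phi_j\|_2$. Put $W_j=r_jDR_{s_j}b_j$. Outside a set of measure $O(1/K_2)$,
$$\sum_jS_j\phi_j^\sharp=\sum_jW_j+\sum_jD\tilde z_j+\sum_j1_{E_j}\big(S_j\phi_j^\sharp-W_j-D\tilde z_j\big).\tag{5.3}$$
The second sum has squared $L^2$ norm $O(1/K_2)$, so it is small.

*The first sum.* By (2.2), $W_j=\sum_{i=0}^\ell S_{2^{-i}r_j}\gamma_j^i$, where
$$\gamma_j^0=b_j,\qquad\gamma_j^i=\tfrac32U_{2^{1-i}r_j}(\mathbf A\,r_jDb_j)\quad(i\ge1).$$
We have $|r_jDb_j|\lesssim|S_j\phi_j^\sharp|1_{\{|y_j|\le4\sigma\}}$. So Corollary 6 gives $\|\gamma^i\|_2\lesssim(\sigma/\nu)^{\varepsilon/4}$.

If $p>2$, write $\mathbf Ar_jDb_j=m_jS_j\phi_j^\sharp$ with uniformly bounded matrix functions $m_j$. Lemma 9(ii) gives $\|\gamma^i\|_u\lesssim\ell^2$ for a fixed $u\in(p,p_0)$. If $p<2$, then
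$$\|\gamma^i\|_{p_0}^{p_0}\le\sum_j\|\gamma^i_j\|_{p_0}^{p_0}\lesssim\sum_j\|\phi_j^\sharp\|_{p_0}^{p_0}\le\nu^{p_0-2}.$$
In either case, Hölder's inequality gives $\|\gamma^i\|_p\lesssim\ell^2\nu$ once $a_4$ is large enough. This choice depends only on $p,p_0,\varepsilon$. By (5.1), $\|\sum_jW_j\|_p\lesssim\mathcal M\ell^3\nu$, so the first sum is small.

*The third sum.* If $p<2$, it is supported in $\bigcup_jE_j$, which has measure $O(\sigma^{-2})=O(Q)$. Hence it is small.

If $p>2$, apply Lemma 9(i) with $P_j=R_j$ and $\tau=1$. Outside a set of measure $O(Q^{-p_0})$, each point lies in at most $N_0=C\sigma^{-2}\log Q$ of the sets $E_j$. At such points the third sum is bounded by
$$N_0\Big(\sum_j|S_j\phi_j^\sharp-W_j|^{p_0}\Big)^{1/p_0}+N_0\Big(\sum_j|D\tilde z_j|^2\Big)^{1/2}.$$
The first term has $L^{p_0}$ norm $O(N_0\ell)$, because $\|W_j\|_{p_0}\lesssim\ell\|\phi_j\|_{p_0}$. The second has squared $L^2$ norm $O(N_0^2/K_2)$. Since $p_0>p$, both are small when $\kappa$ is small enough.

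### 5.2. Step 2: smoothing the remaining entries

Put $\phi^\flat=\phi-\phi^\sharp$ and $\beta_j=R^H_{r_j/K_1^2}\phi_j^\flat$. With $t=r/K_1$ and $s=r/K_1^2$ we have
$$S_r=S_rR_t+K_1^{-1}S_t(1-R_r),\qquad\|R_t(1-R_s^H)\|_{2\to2}\lesssim s/t=K_1^{-1}.$$
The norm bound follows from (2.1) after taking adjoints. By (2.3), $\|\sum_jS_j(\phi_j^\flat-\beta_j)\|_2\lesssim1/K_1$, so this sum is small. It remains to treat $\sum_jS_j\beta_j$.

By Section 2.3 and (2.1),
$$|\beta_j|\le\nu,\qquad\|\beta\|_2\le1,\qquad\|\beta\|_u\lesssim_u1\quad(1<u<\infty),\qquad r_j\|D\beta_j\|_2\lesssim K_1^2\|\phi_j\|_2 .$$
Define
$$c_j=\nu^{-2}\sum_{i\ge j}|\beta_i|^2\in\mathscr D_0,\qquad c=\nu^{-2}|\beta|^2 .$$
Since $|\nabla c_j|\le2\nu^{-1}\sum_{i\ge j}|\nabla\beta_i|$, we have
$$0\le c_j-c_{j+1}\le1,\qquad\int c\le\nu^{-2},\qquad\sum_{j\in\mathbb Z}r_j^2\|\nabla c_j\|_2^2\lesssim K_2.\tag{5.4}$$

### 5.3. Step 3: the case $p<2$

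Let $\gamma_j=\beta_j1_{\{c_{j+1}\le2\}}$. Then $|\gamma|\le2\nu$, so
$$\|\gamma\|_p^p\le(2\nu)^{p-p_0}\|\beta\|_{p_0}^{p_0}\lesssim\nu^{p-p_0}.$$
By (5.1), $\sum_jS_j\gamma_j$ is small.

Apply Corollary 8(i) to $\beta-\gamma$, with $\Theta_j=\theta(2-c_{j+1})$ and $\delta=1/K_2$. This is allowed because $\sum_jr_j^2\|\nabla\Theta_j\|_2^2\lesssim K_2L^{-2}$. All the $\Theta_j$ equal $1$ on $\{c\le1\}$, and $|\{c>1\}|\le\nu^{-2}\le Q$. Hence $\sum_jS_j(\beta_j-\gamma_j)$ is small too. This proves Proposition 12 for $p<2$.

### 5.4. Step 4: the case $p>2$

By Lemma 11, the component $V^{1/2}\sum_jr_jR_j\beta_j$ is small. It remains to treat the gradient component. Let $n_0=\lceil\nu^{-3}\rceil$ and
$$\beta_j^n=\beta_j1_{\{n\le c_{j+1}<n+1\}},\qquad u_n=\sum_jr_jR_j\beta_j^n\qquad(n\ge0).$$

The sequence $\sum_{n\ge n_0}\beta^n$ is supported in $\{|\beta|^2\ge1/\nu\}$. The $p$-th power of its $L^p$ norm is therefore at most $\nu\|\beta\|_{p+2}^{p+2}\lesssim\nu$. By (5.1), $D\sum_{n\ge n_0}u_n$ is small.

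By (5.4), $|\beta^n|^2\le2\nu^2$. Hence
$$\sum_n|\{|\nabla u_n|>Q\}|\le Q^{-p}\mathcal M^p\sum_n\|\beta^n\|_p^p\lesssim\mathcal M^pQ^{-p}\nu^{p-2}.\tag{5.5}$$

For $1\le n\le n_0$ put
$$w=\sum_{k<n}u_k,\qquad w'=\sum_{n+2\le k<n_0}u_k .$$
Consider a point where $|\nabla\sum_{k<n_0}u_k|>6Q$ and $|\nabla u_k|\le Q$ for all $k$. Take the least $n$ for which $|\nabla w|>Q$ at this point. Then $|\nabla w|\le2Q$, and consequently $|\nabla w'|>Q$. In Section 6 we prove the following.

**Lemma 13.** *There is $\alpha_0>0$, independent of $\kappa$, such that for each $n$*
$$|\{|\nabla w|>Q,\ |\nabla w'|>Q\}|\lesssim\nu^{-1}\mathcal M^pQ^{-p-\alpha_0}.$$

Sum this over the $n_0$ values of $n$, take $\kappa<\alpha_0/5$, and add (5.5). This shows that $\nabla\sum_{k<n_0}u_k$ is small, and completes the proof of Proposition 12. ∎

## 6. Proof of Lemma 13

We show that $\nabla w$ can be large essentially only on a set which has cut-offs at scales coarser than those present in $w'$. On such a set, $\nabla w'$ is controlled by the $L^2$ theory.

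Write $w=\sum_jr_jR_j\gamma_j$ and $w'=\sum_jr_jR_j\gamma_j'$. Then
$$\gamma_j=0\text{ on }\{c_{j+1}\ge n\},\qquad\gamma_j'=0\text{ on }\{c_{j+1}<n+2\},\qquad|\gamma'|^2\lesssim\nu^{-1}.$$
By (2.3) and (5.1), $\|Dw\|_2\lesssim1$ and $\|Dw\|_p\lesssim\mathcal M$.

### 6.1. The stopping scale

Define
$$\rho=\max_{j\in\mathbb Z}r_j\,\theta(c_j-n),\qquad\Omega_k=\{r_k\le\rho<r_{k+1}\}\quad(k\in\mathbb Z).$$
The maximum involves only finitely many indices, so $\rho\in\mathscr D_0$. By (5.4), $\|\nabla\rho\|_2^2\lesssim K_2$ and $|\{\rho>0\}|\le\nu^{-2}$. The definition also gives
$$c_k>n\text{ on }\{\rho>r_{k-1}\},\qquad c_{k+1}<n+1\text{ on }\Omega_k,\qquad c\le n\text{ on }\{\rho=0\}.\tag{6.1}$$

The cut-off $\chi_k=\theta(2\rho/r_k-1)\,\eta(\rho/r_{k+1})$ equals $1$ on $\Omega_k$. The sets $\{\chi_k>0\}=\{r_k/2<\rho<2r_{k+1}\}$ overlap at most twice, and $|\nabla\chi_k|\le2|\nabla\rho|/r_k$.

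Put $w_k=\sum_{j\ge k}r_jR_j\gamma_j$. Since $\|\mathscr LR_j\|_{2\to2}\le2r_j^{-2}$,
$$\sum_kr_k^2\|\mathscr Lw_k\|_2^2\lesssim1.\tag{6.2}$$
If $j<k$, then $\chi_k\gamma_j=0$ by (6.1). Thus (3.3), with $\delta=L^{(j-k)/a_1}$, gives
$$\int_{\{\chi_k^{(0)}=1\}}|S_j\gamma_j|^2\lesssim L^{(j-k)/a_1}\big(\|\gamma_j\|_2^2+r_k^2\|\nabla\chi_k\|_2^2\big).$$
Sum first over $k$ with $k-j$ fixed, and then use Minkowski's inequality. We obtain
$$\sum_k\int_{\{\chi_k^{(0)}=1\}}|D(w-w_k)|^2\lesssim L^{-1/a_1}K_2\lesssim1/K_2.\tag{6.3}$$

### 6.2. Localisation in the range of $w_k$

No Poincaré inequality is available, so we subtract constants on level sets of $w_k$. Put $h_k=r_k/K_2$ and $s_k=r_k/K_3$. Let $\xi$ run through a maximal $h_k$-separated subset of $\mathbb C^m$. Set $\xi'=\xi$ if $|\xi|>8h_k$, and $\xi'=0$ otherwise. For each pair $(k,\xi)$ define
$$v=\chi_k^{(1)}\,\eta\Big(\frac{|w_k-\xi|}{2h_k}\Big)(w_k-\xi'),\qquad\omega=\chi_k^{(2)}\,\eta\Big(\frac{|w_k-\xi|}{h_k}\Big),$$
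$$O=\{\chi_k^{(1)}>0,\ |w_k-\xi|\le4h_k\}.$$
In this subsection $\sum$ denotes summation over all pairs $(k,\xi)$.

The sets $O$ have overlap bounded in terms of $m$. Each point of $\Omega_k$ lies in one of the sets $\{\omega=1\}$ with index $k$.

The function $v$ is $\chi_k^{(1)}$ times a uniformly Lipschitz function of $w_k$ which vanishes at $0$ and is $O(h_k)$. Hence $v\in\mathscr D$, and we can write $Dv=X+X'$ with
$$|X|\lesssim|Dw|1_O,\qquad|X'|\lesssim\big(|D(w-w_k)|+|\nabla\rho|/K_2\big)1_O .$$
By (6.3),
$$\sum\|X\|_2^2\lesssim1,\qquad\sum\|X\|_p^p\lesssim\mathcal M^p,\qquad\sum\big(\|X'\|_2^2+\|v/r_k\|_2^2\big)\lesssim1/K_2.\tag{6.4}$$

On $\{\omega>0\}$ we have $v=w_k-\xi'$. Therefore $\mathscr Lv=f_1+f_2$ there, with
$$f_1=-V\xi'1_{\{\omega>0\}},\qquad f_2=1_O\,\mathscr Lw_k .$$
If $\xi'\neq0$, then $|\xi'|\le|w_k|^2/h_k$ on $\{\omega>0\}$. So in all cases $|f_1|\le1_O|Dw_k|^2/h_k$. By (6.3), $\sum\int_O|Dw_k|^2\lesssim1$. Together with (6.2), this yields
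$$\sum\big(s_k^2\|\nabla\omega\|_2^2+s_k\|f_1\|_1+s_k^2\|f_2\|_2^2\big)\lesssim K_2/K_3\le K_2^{-a}.$$

Apply (3.2) and Proposition 7 to each $z=v-R_{s_k}v$, with the cut-off $\omega$ and $\delta=1/K_2$. Then $\sum e^2\lesssim1$, and so $\sum(|B|+\|D\tilde z\|_2^2)\lesssim1/K_2$. On $\{\omega=1\}\setminus B$,
$$\nabla w=\nabla(w-w_k)+\nabla\tilde z+\nabla R_{s_k}v .$$

Expand the last term by (2.2). For a triple $I=(k,\xi,i)$ with $1\le i\le\ell$, put
$$t_I=2^{-i}r_k,\qquad g_I=U_{2t_I}\mathbf AX .$$
By (6.3) and (6.4), the terms other than $\frac32\sum_iS_{t_I}g_I$ have total squared $L^2$ norm $O(\ell^2/K_2)$ on the sets $\{\omega=1\}$. Consequently, outside a set of measure $O(Q^{-p-2})$,
$$x\in\Omega_k,\ |\nabla w(x)|>Q\ \Longrightarrow\ |S_{t_I}g_I(x)|>Q/(3\ell)\ \text{ for some }I=(k,\xi,i).\tag{6.5}$$
Moreover, (6.4) gives
$$\sum_I\|g_I\|_2^2\lesssim\ell,\qquad\sum_I\|g_I\|_p^p\lesssim\ell\mathcal M^p .$$

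### 6.3. Where $\nabla w$ can be large

Let $\kappa_0=\varepsilon/(16p)$ and $\mu=Q^{1-\kappa_0}$. Put $g_I^\sharp=g_I1_{\{|g_I|>\mu\}}$ and $g_I^\flat=g_I-g_I^\sharp$. Then
$$\sum_I\|g_I^\flat\|_{p_0}^{p_0}\lesssim\ell\mu^{p_0-p}\mathcal M^p,\qquad\sum_I\|g_I^\sharp\|_2^2\lesssim\ell\mu^{2-p}\mathcal M^p.\tag{6.6}$$
The $L^{p_0}$ bound for $S_r$ gives
$$\sum_I|\{|S_{t_I}g_I^\flat|>Q/(6\ell)\}|\lesssim\ell^{p_0+1}\mathcal M^pQ^{-p-\kappa_0(p_0-p)}.\tag{6.7}$$
Let $y_I=R_{t_I}g_I^\sharp$. Since $Q^{1/2}/\mu\le Q^{-1/4}$, Corollary 6 gives
$$\sum_I|\{|y_I|\le Q^{1/2},\ |S_{t_I}g_I^\sharp|>Q/(6\ell)\}|\lesssim\ell^3\mathcal M^pQ^{-2-\varepsilon/8}\mu^{2-p}\le\ell^3\mathcal M^pQ^{-p-\varepsilon/16}.\tag{6.8}$$
Outside the exceptional sets in (6.5), (6.7) and (6.8), the set $\{|\nabla w|>Q\}$ is contained in
$$\mathcal T_0=\{\rho=0\}\cup\bigcup_{I=(k,\xi,i)}\big(\Omega_k\cap\{|y_I|>Q^{1/2}\}\big).$$

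### 6.4. The estimate for $w'$

Put
$$\zeta_I=\theta(2Q^{-1/2}|y_I|-1),\qquad Z=\bigcup_I\{\zeta_I>0\}.$$
By (6.6), $|Z|\lesssim\ell\mathcal M^pQ^{-1}\mu^{2-p}$. Also $\|\nabla\zeta_I\|_2\lesssim K_3\|g_I\|_2/r_k$. Define
$$\Theta_j=\max\Big\{\theta(n+2-c_{j+1}),\ \sup_{I:\,k>j}\zeta_I\Big\}.$$
The $\zeta_I$ with $k>j$ are square summable in $\mathscr D_0$. So their supremum lies in $\mathscr D_0$, and the square of its gradient is at most $\sum_{I:\,k>j}|\nabla\zeta_I|^2$. Thus $\Theta_j$ is a cut-off, and
$$\sum_jr_j^2\|\nabla\Theta_j\|_2^2\lesssim L^{-2}(K_2+\ell K_3^2)\lesssim K_2^{-a}.$$

All the $\Theta_j$ equal $1$ on $\mathcal T_0$. On $\{\rho=0\}$ this follows from (6.1). On $\Omega_k\cap\{|y_I|>Q^{1/2}\}$ it follows from (6.1) if $j\ge k$, and from $\zeta_I=1$ if $j<k$. Moreover, $\Theta_j\gamma_j'=0$ outside $Z$.

Now split
$$Dw'=\sum_jS_j(1_Z\gamma_j')+\sum_jS_j(1_{\Omega\setminus Z}\gamma_j').$$
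By (2.3), the first sum has squared $L^2$ norm $O(\nu^{-1}|Z|)$. Corollary 8(i) applies to the second sum, with $\delta=1/K_2$. Therefore
$$|\mathcal T_0\cap\{|\nabla w'|>Q\}|\lesssim\nu^{-1}Q^{-2}|Z|+1/K_2\lesssim\nu^{-1}\ell\mathcal M^pQ^{-p-1/2}.$$
Together with (6.5), (6.7) and (6.8), this proves Lemma 13 with $\alpha_0=\frac12\min\{\kappa_0(p_0-p),\varepsilon/16\}$. ∎

## 7. Proof of the bilinear embedding

We first bound $\mathcal M$. Take a dyadic family with at most $N$ elements and an atom $\phi$, and put $Y=\sum_jS_{r_j}\phi_j$. For each $Q\ge Q_0$ the family splits into $O(\log Q)$ families covered by Proposition 12. Hence
$$|\{|Y|>C\lambda\log Q\}|\lesssim\mathcal M^p\lambda^{-p}Q^{-\alpha}\log Q .$$

Choose a small $\alpha'\in(0,\alpha)$. Put $\tilde p=p+\alpha'$ if $p>2$, and $\tilde p=p-\alpha'>1$ if $p<2$. The last display gives
$$|\{|Y|>t\}|\lesssim\mathcal M^pt^{-\tilde p}$$
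for all large $t$ if $p>2$, and for all small $t$ if $p<2$. For the remaining $t$ the same inequality follows from (2.3).

Interpolate between $2$ and $\tilde p$ by (2.5), where $1/p=(1-\vartheta)/2+\vartheta/\tilde p$ and $0<\vartheta<1$. We obtain
$$\mathcal M\lesssim\mathcal M^{\vartheta p/\tilde p},\qquad\frac{\vartheta p}{\tilde p}=1-\frac{(1-\vartheta)p}2<1 .$$
Since $\mathcal M$ is finite, $\mathcal M\lesssim1$, uniformly in $N$.

By duality, (5.1) now gives $\|(S_{r_j}^*X)_j\|_q\lesssim\|X\|_q$ for every dyadic family. Combining this with Proposition 10 and Hölder's inequality, we find
$$\sum_{j\in\mathbb Z}\int_\Omega|\psi(4^jr^2\mathscr L)f|\,|S^*_{2^jr}X|\,dx\lesssim\|f\|_p\|X\|_q .$$
Integration over $r\in[1,2]$ against $dr/r$ proves Theorem 4. ∎

## 8. Square roots: proof of Theorem 1 and its corollaries

### 8.1. Proof of Theorem 1

We have $S_r=\mathcal R\,r\mathscr L^{1/2}R_r$ and $\int_0^\infty s^2(1+s^2)^{-3}ds=\pi/16$. The Calderón reproducing formula in $L^2$ therefore gives
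$$\langle\mathcal Rf,X\rangle=\frac{16}\pi\int_0^\infty\langle\psi(r^2\mathscr L)f,S_r^*X\rangle\,\frac{dr}r .$$
By Theorem 4, $\mathcal R$ is bounded on $L^p$. The same argument for $\mathscr L^*$ shows that $\mathcal R_*$ is bounded on $L^q$. This proves assertion 1, and also $\|Du\|_p\lesssim\|\mathscr L^{1/2}u\|_p$.

Let $u$ and $X$ be as in assertion 3. For $v\in\mathscr D$,
$$\langle\mathscr L^{1/2}u,\mathscr L^{*1/2}v\rangle=\mathfrak a(u,v)=\langle X,\mathcal R_*\mathscr L^{*1/2}v\rangle .$$
Both $\mathscr L^{1/2}u$ and $(\mathcal R_*)^*X$ are orthogonal to $\ker\mathscr L^*$. Hence they are equal, and $\|\mathscr L^{1/2}u\|_p\lesssim\|X\|_p$. This proves assertion 3. The choice $X=\mathbf ADu$ completes the proof of assertion 2.

For the converse, use the formula $r\mathscr L^{1/2}R_r=\frac2\pi\int_0^\infty r\mathscr LR_sR_r\,ds$. If the resolvents are uniformly bounded on $L^p$, the integrand has norm $O(r\min(r^{-2},s^{-2}))$. So $S_r=\mathcal R\,r\mathscr L^{1/2}R_r$ is uniformly bounded on $L^p$. The same argument for $\mathscr L^*$ on $L^q$ bounds $U_r$. ∎

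### 8.2. Proof of Corollary 2

Assume (a) and fix $p_0\in(2,p_1)$. The formula $S_r=\int_0^\infty e^{-s}rDT_{r^2s}\,ds$ bounds $S_r$ on $L^{p_0}$.

Let $y=R_r\phi+U_rX$ and $\omega=\min(|y|,k)$, where $k>0$. By $p_0$-ellipticity [10] on $\{|y|<k\}$, and ordinary ellipticity elsewhere,
$$\operatorname{Re}\mathfrak a(y,\omega^{p_0-2}y)\gtrsim\int\omega^{p_0-2}|Dy|^2 .$$
Test the equation for $y$ with $\omega^{p_0-2}y$ and use Young's inequality. This gives
$$\|\omega\|_{p_0}^{p_0}\le\int\omega^{p_0-2}|y|^2\lesssim\int\omega^{p_0-2}(|\phi|^2+|X|^2).$$
By Hölder's inequality, and letting $k\to\infty$, we get $\|y\|_{p_0}\lesssim\|\phi\|_{p_0}+\|X\|_{p_0}$. Thus $p_0\in\mathcal N(\mathscr L)$, and Theorem 1 gives (b) and (c).

Conversely, $(T_t)$ is analytic and contractive in a sector on $L^p$ for each $p\in(2,p_1)$ [22, Corollary 2]. Hence $\|\mathscr L^{1/2}T_t\|_{p\to p}\lesssim t^{-1/2}$, and either (b) or (c) implies (a). ∎

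### 8.3. Proof of Corollary 3

Mark the operators associated with $H$ by a superscript $H$. The argument of Section 8.2 shows that $p_0\in\mathcal N(H)$. By self-adjointness, the conjugate exponent also belongs to $\mathcal N(H)$. Theorem 1 then shows that
$$P_r=rDU_r^H=\mathcal R^H(1-R_r^H)(\mathcal R^H)^*$$
is uniformly bounded on $L^p$ for all $p$ in a neighbourhood of $2$. Its norm on $L^2$ is at most $1$. By the Riesz–Thorin theorem, $\limsup_{p\to2}\sup_r\|P_r\|_{p\to p}\le1$.

Choose $\varkappa>0$ such that $\mathbf B=I-\varkappa\mathbf A$ satisfies $\|\mathbf B\|_\infty<1$. If $u+\varkappa r^2\mathscr Lu=\phi+rD^*X$, then
$$u=R_r^H\phi+U_r^H(X+r\mathbf BDu),\qquad rDu=S_r^H\phi+P_r(X+r\mathbf BDu).$$
For $p$ close to $2$, the second equation is solved by a Neumann series in $L^2\cap L^p$, uniformly in $r$. Thus $\|u\|_p+r\|Du\|_p\lesssim\|\phi\|_p+\|X\|_p$, which means that $p\in\mathcal N(\mathscr L)$. ∎
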